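\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\RP}{{\bf R}{\rm P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\hNc}{\widehat{N}_c}
\newcommand{\hNf}{\widehat{N}_f}
\newcommand{\tNc}{\widetilde{N}_c}

\begin{document}

\title{\bf Twisted Fivebranes and Electric-Magnetic Duality\\
in Orthogonal Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend the $M$ theory interpolation between the electric and magnetic
descriptions of massless $SO(N_c)$ SQCD, constructed by Hori for even $N_f$,
to every $N_f\geq N_c-2$. For $N_f=N_c-2$ we solve the problem he left open.
Although the fivebrane is completely degenerate in space-time, flux
quantization forces its worldvolume to contain a torus. This torus gives the
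exact photon coupling and the massless dyon. It also shows that the
interpolation is an electric-magnetic transformation, namely a Dehn twist,
which exchanges $Spin$ with $SO_-$ and preserves $SO_+$. The same method
yields curves of arbitrary genus for a family of $N=1$ theories with
alternating orthogonal and symplectic gauge groups.
\end{abstract}

\section{Introduction}

The $N=1$ duality of \cite{Seiberg,IS} is realized in Type IIA string theory by
exchanging two NS5-branes \cite{EGK}. For orthogonal and symplectic groups both
branes are stuck on an O4-plane and must collide \cite{EJS,EGKRS}. In $M$
theory the collision is avoided. This was found for massive quarks in
\cite{SS,CS}, and Hori \cite{H} showed that the two configurations with
\emph{massless} quarks are limits of one smooth family of fivebranes.

For orthogonal groups that result is incomplete in two ways. It requires $N_f$
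to be even. It also gives no quantitative account of $N_f=N_c-2$, where a photon
survives and one can ask whether the magnetic quarks really carry magnetic
charge. The fivebrane there has only rational components and cannot be smoothed.
Finding the exact coupling and the massless dyon from it is posed as a problem in
section 5.4 of \cite{H}.

In this paper we obtain the following results, for $N_c\geq4$. (For $N_c=4$ the
two $SU(2)$ scales are taken equal.)
\begin{enumerate}
\item The smooth interpolation exists for all $N_f\geq N_c-2$, even or odd.
\item For $N_f=N_c-2$ the worldvolume contains the torus
$z^2=y(y-\det M)(y-L)$, where $M$ is the meson and $L$ is the instanton factor.
It determines the coupling, the massless particles and the map of line
operators under the interpolation.
\item For a chain of $2g-1$ orthogonal and symplectic groups, there are $2g$
Type IIA limits of one fivebrane, and the exact couplings of the $g$ photons
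are the periods of the curve (\ref{genusg}).
\end{enumerate}
The field theory answers in the second item are known \cite{IS,AST}. What is new
is their derivation from the fivebrane, with no field theory duality as input.
We have not found the curves of the third item in the literature, except in the
cases used as checks in section 5.

Several ideas come from earlier work. The consistency conditions on $\R^5/\Z_2$
and the lifts of the O4-planes are those of \cite{H2}. Gimon \cite{Gimon}
explained that the pair of fivebranes in an O4$^+$-plane is frozen by a monodromy
exchanging its two members. Such monodromies are the twist lines of the $D$-type
$(2,0)$ theory \cite{Tachi,CDT}. Beem and Nair \cite{BN} proposed that the genus of
the associated double cover controls the residual gauge symmetry on $N=2$ Higgs
branches. Nilpotent meson vevs were used in $N=1$ duality in \cite{GMTY,AS}, and
\cite{AS} realizes $SO(2n)$ SQCD with $4n-4$ flavors using twisted punctures.

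We work within the usual rules of brane constructions: flux quantization
\cite{Wflux}, the O4 dictionary of \cite{H2}, the boundary conditions of \cite{GW},
and the reduction of the fivebrane tensor field on a Riemann surface \cite{V,W}.
Like \cite{H}, we do not prove that the universality class is constant in the
non-abelian phase.

Section 2 derives a rule for the monodromy and constructs the configuration.
Section 3 takes its Type IIA limits. Section 4 treats the Coulomb phase and section
5 the product groups. An appendix evaluates some periods. Branes are always counted
in the double cover of the orbifold.

\section{The Fivebrane Configuration}

\subsection{The Space-time}

We use the coordinates of \cite{H}. The $N_f$ sixbranes lie at distinct points
$x^6_i$ of the $x^6$-axis. The Taub-NUT space is then the resolution of
$yx=v^{N_f}$, with $v\propto x^4+ix^5$ and
\begin{equation}
y=c\,\e^{-x^6/R-ix^{10}}\prod_{i=1}^{N_f}
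\sqrt{|\vec x-\vec x_i|-(x^6-x_i^6)} .
\label{ydef}
\end{equation}
The remaining three directions are $x^7$ and $w\propto x^8+ix^9$.

The locus $v=0$ of the Taub-NUT space is a chain of curves $D_0,\ldots,D_{N_f}$,
labeled from right to left. Here $D_0$ is the $x$-axis, $D_{N_f}$ is the $y$-axis,
and the others are the spheres between neighboring sixbranes. A coordinate on $D_j$
is
\begin{equation}
t_j=y\,v^{j-N_f}=v^j/x .
\end{equation}
We divide by the involution
\begin{equation}
\sigma:\ (y,x,v,x^7,w)\longmapsto
\big((-1)^{N_c+N_f}y,\ (-1)^{N_c}x,\ -v,\ -x^7,\ -w\big),
\end{equation}
which preserves $yx=v^{N_f}$ for any $N_f$. Define $\epsilon_j,\eta_j\in\{0,1\}$ by
\begin{equation}
\epsilon_j\equiv j,\qquad \eta_j\equiv N_c+j \pmod 2 .
\end{equation}
Since $\sigma$ sends $t_j$ to $(-1)^{\eta_j}t_j$, the curve $D_j$ at
$x^{7,8,9}=0$ is an $\R^5/\Z_2$ fixed plane when $\eta_j=0$. It is rotated by
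$\pi$ when $\eta_j=1$.

\subsection{Crossing the Fixed Plane}

A single fivebrane cannot cross a bare fixed plane transversely. It may do so if
the plane is screened by a pair of fivebranes wrapped on it \cite{H2}. We need a
sharper form of this statement:

\medskip\noindent
{\sl If $n$ invariant sheets cross a screened fixed plane at a point, the two
members of the screening pair are exchanged around that point if and only if $n$
is odd.}
\medskip

To show this, let $y$ be a local coordinate on the fixed curve, centered at the
crossing, and let $u\in\R^5$ be the normal coordinate. Over the circle $|y|=\rho$
displace the pair slightly to $u=\pm u_0(y)\neq0$. Set $\nu=1$ if the two sheets
are exchanged around the circle and $\nu=0$ otherwise. Choose $d'<|u_0|<d\ll\rho$
and consider the six-manifold
\begin{equation}
Y=\Big(\{|y|\leq\rho,\ |u|=d\}\cup\{|y|=\rho,\ d'\leq|u|\leq d\}\Big)\Big/\Z_2
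\ \simeq\ D^2\times\RP^4 .
\end{equation}
Each crossing sheet cuts $Y$ in a generator of $H_1(Y;\Z)=\Z_2$. The pair cuts $Y$
in a loop, which is a generator exactly when $\nu=1$. Thus the fivebrane meets $Y$
in a cycle $K$ of class $n+\nu$.

The boundary $\partial Y=S^1\times\RP^4$ encloses only the bare fixed plane. Its
flux $G_0$ is pulled back from $\RP^4$, and so extends over all of $Y$. The
half-integral shift in the quantization law \cite{Wflux} cancels in $G-G_0$. This
difference therefore defines a class in $H^4(Y\setminus K,\partial Y;\Z^{\cal O})$,
where $\Z^{\cal O}$ denotes the integers twisted by the orientation bundle. By the
Bianchi identity its coboundary is the Thom class of $K$. The sequence
\begin{equation}
H^4(Y\setminus K,\partial Y;\Z^{\cal O})\to H^5(Y,Y\setminus K;\Z^{\cal O})\to
H^5(Y,\partial Y;\Z^{\cal O})\cong H_1(Y;\Z)
\end{equation}
is exact, so the class of $K$ vanishes. Hence $\nu\equiv n$ mod 2, as claimed.
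Without the pair, the same argument gives the condition of \cite{H2} that $n$ be
even.

The rule can be seen explicitly in the local smoothing $yv^2=\varepsilon$ of
\cite{H2}, where $v=\pm\sqrt{\varepsilon/y}$. Putting $y=\zeta^2$, this curve is
\begin{equation}
\zeta v=\sqrt{\varepsilon},\qquad \sigma:(\zeta,v)\mapsto(-\zeta,-v).
\label{node}
\end{equation}
As $\varepsilon\to0$ the \emph{worldvolume} develops an ordinary node. It joins the
crossing sheet to a branched double cover of the fixed curve. The argument above
shows that the branching is present even when no global smoothing exists.

\subsection{SQCD with Any Number of Flavors}

Let $N_f\geq N_c-2$ and put
\begin{equation}
\ell=N_f-N_c+2,\quad \hNc=N_c+\epsilon_{N_f},\quad \hNf=N_f+\epsilon_{N_f},
\quad \eta=\eta_{N_f},\quad r=[\hNc/2].
\end{equation}
Then $\hNf$ is even and $\hNc=2r+\eta$. The fivebrane has two infinite components
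at $x^7=0$,
\begin{equation}
C'\ \left\{\begin{array}{l}
w^{2-\eta}\,y=\prod_{a=1}^{r}(w^2-M_a^2)\\ v=0,
\end{array}\right.
\qquad
C\ \left\{\begin{array}{l}
t_{N_c-2}=L\quad(\mbox{i.e. } y=Lv^{\ell})\\ w=0.
\end{array}\right.
\label{conf}
\end{equation}
It also wraps $D_j$, for $0\leq j<N_f$, with multiplicity
\begin{equation}
m_j=\min(N_c,\,j+2)+\epsilon_j-\eta_j .
\label{mult}
\end{equation}
These data are $\sigma$-invariant. For even $N_f$ they are the configurations of
\cite{H}, with $L\propto\Lambda^{3(N_c-2)-N_f}$. For odd $N_f$ the new feature is
that $C'$ has the form appropriate to $SO(N_c+1)$.

We first check consistency at generic $M_a$. The multiplicity $m_j$ is odd exactly
when $\eta_j=1$ and $j\leq N_c-2$. On such a curve one sheet is stuck at
$x^{7,8,9}=0$, and it crosses the neighboring fixed curves. In addition $C$ crosses
the fixed curve $D_{N_c-2}$ at $t_{N_c-2}=L$. Therefore every fixed $D_j$ with
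$j\leq N_c-2$ must keep a screening pair, which (\ref{mult}) allows for $j<N_f$.
Each compact one is crossed at exactly two points, so its pair forms a sphere
branched at those points. Fixed curves with $j>N_c-2$ are not crossed.

If $\ell=0$, the curve crossed by $C$ is the $y$-axis, and its screening pair must
be part of $C'$. This requires one $M_a$ to vanish, say $M_r=0$.

\subsubsection*{\sl The Moduli}

After removing the stuck sheets, the number of freely moving mirror pairs on $D_j$
is
\begin{equation}
p_j=\Big[\tfrac12\big(\min(j,N_c)+\epsilon_j\big)\Big].
\end{equation}
The same formula at $j=N_f$ gives the number of free parameters $M_a$. A pair on a
compact curve has two complex moduli, made of its position in $\R^3$ and the period
of its two-form. As in \cite{H}, we also count the $M_a$ as moduli. Since $p_0=0$
and $p_j+p_{j-1}=\min(j,N_c)$, the total is
\begin{equation}
p_{N_f}+2\sum_{j=1}^{N_f-1}p_j=\sum_{j=1}^{N_f}\min(j,N_c).
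\end{equation}
This is $N_f(N_f+1)/2$ for $N_f\leq N_c$ and $N_cN_f-N_c(N_c-1)/2$ for
$N_f\geq N_c$. It is the dimension of the moduli space of SQCD for both parities of
$N_f$.

\section{Electric-Magnetic Duality}

\subsection{The Interpolation}

The real parameters $R$, $|c|$ and $x_i^6$ change the metric but do not enter the
holomorphic data. It remains to vary $L$. The map
\begin{equation}
(y,x,v,w)\longmapsto(y,\ \lambda^{N_f}x,\ \lambda v,\ w)
\end{equation}
is an automorphism of the resolved space which commutes with $\sigma$. It preserves
$C'$ and every $D_j$, and it replaces $L$ by $\lambda^{-\ell}L$. So for $\ell>0$ all
configurations with $L\neq0,\infty$ and given moduli are holomorphically
isomorphic, and any path in these parameters is a smooth interpolation. Moreover
$C$ and $C'$ never meet. Indeed $C'$ lies over $D_{N_f}$, while $C$ reaches $v=0$
only at an interior point of $D_{N_c-2}$.

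For $\ell=0$ we have
\begin{equation}
C:\ y=L,\qquad C'=2D_{N_f}+C'',\qquad C'':\ y=\prod_{a=1}^{r-1}(w^2-M_a^2).
\label{coul}
\end{equation}
The curve $C''$ crosses the $y$-axis at $y=U:=\prod_{a<r}(-M_a^2)$. It meets $C$
only if $L=U$, which a path in the complex $L$-plane can avoid. The topology is
constant along such a path, but now $L/U$ is a true invariant. We return to it in
section 4.

\subsection{The Type IIA Limit}

Fix the sixbranes at $x_i^6>0$ and look at the region $|v|\leq v_0$,
$|w|\leq w_0$, with $|M_a|\ll w_0$. By (\ref{ydef}), along the part of the
$x^6$-axis covered by $D_j$ we have $|t_j|=|c|\,\e^{-x^6/R}$, up to factors that
are not exponential in $1/R$. We send $R\to0$ and adjust $c$ and $L$ so that
\begin{equation}
|L|\,v_0^{\ell}=|c|\,\e^{-h/R},\qquad w_0^{\hNc-2}=|c|\,\e^{-h'/R}
\end{equation}
with $h,h'<0$ fixed. Both NS5-branes will then lie to the left of the sixbranes.

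On $C$ we have $v^{j-N_c+2}=t_j/L$. Hence $C$ has no sheet near the axis for
$x^6<h$, and it has $\max(j-N_c+2,0)$ sheets collapsing onto $D_j$ for $x^6>h$. At
$x^6=h$ it becomes an NS5-brane. Similarly $C'$ has $2-\eta$ sheets near the axis
for $x^6<h'$ and $\hNc-\eta$ sheets for $h'<x^6$ along $D_{N_f}$. At $x^6=h'$ it
becomes an NS$'$5-brane.

The dictionary of \cite{H2,H} reads as follows. A stretch of $D_j$ with $k$ sheets
is either an $SO$-type O4-plane with $k+\eta_j$ D4-branes, or an $Sp$-type O4-plane
with $k+\eta_j-2$ D4-branes. The type is $Sp$ at the far left. It changes at each
NS5-brane and not at a sixbrane. We thus find
\begin{center}
\begin{tabular}{l|c|c|c}
region & sheets $k$ & type & D4-branes\\ \hline
left of both NS5-branes & $2-\eta$ & $Sp$ & $0$\\
between them, $h'<h$ & $\hNc-\eta$ & $SO$ & $\hNc$\\
between them, $h<h'$ & $2-\eta+\ell$ & $SO$ & $N_f-N_c+4$\\
right of both, on $D_{N_f}$ & $\hNc-\eta+\ell$ & $Sp$ & $\hNf$\\
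on $D_j$, $j<N_f$ & $j+2+\epsilon_j-\eta_j$ & $Sp$ & $j+\epsilon_j$
\end{tabular}
\end{center}

For even $N_f$, the last line is the usual ending of $N_f$ flavor D4-branes on
$N_f$ sixbranes. For odd $N_f$ there are $N_f+1$ flavor D4-branes. Their number
drops to $N_f-1$ at the first sixbrane, and what follows is the usual ending of
$N_f-1$ branes. By \cite{GW}, this jump imposes a Nahm pole of rank two, with
partition $[2,1^{N_f-1}]$. The scalar $w$ on the flavor branes is then restricted to
the corresponding Slodowy slice of the symplectic algebra.

Let us compute this slice. Write the scalar as $J\widehat M$, with $J$ the
symplectic form and $\widehat M$ symmetric. Regard $\widehat M$ as a quadratic
polynomial in Darboux coordinates $\pi_0,\ldots,\pi_{N_f}$, where
$\{\pi_0,\pi_1\}=1$. The $sl_2$ of the pole is spanned by $\pi_0^2$, $\pi_0\pi_1$
and $\pi_1^2$. The slice is $\pi_0^2$ plus the centralizer of $\pi_1^2$, which
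consists of the polynomials independent of $\pi_0$. Therefore
\begin{equation}
\widehat M=\begin{pmatrix}1&0\\0&M\end{pmatrix},\qquad
M\ \mbox{an arbitrary symmetric $N_f\times N_f$ matrix}.
\label{slice}
\end{equation}
For even $N_f$ we simply set $\widehat M=M$. In both cases the $\pm M_a$ are the
eigenvalues of $J\widehat M$, with zeros added or removed as needed.

\subsection{The Electric Limit}

Take $h'<h$. For even $N_f$ this is $SO(N_c)$ SQCD. For odd $N_f$ the table gives
$SO(N_c+1)$ with vectors $Q^0,\ldots,Q^{N_f}$. The flavor branes end on the
NS5-brane, where $w$ equals the flavor moment map, so
$\widehat M^{IJ}=Q^I\cdot Q^J$. Condition (\ref{slice}) becomes
\begin{equation}
Q^0\cdot Q^0=1,\qquad Q^0\cdot Q^i=0\quad(i=1,\ldots,N_f).
\end{equation}
The first equation breaks the gauge group to $SO(N_c)$ and leaves no fluctuation of
$Q^0$. The second makes the $Q^i$ vectors of $SO(N_c)$. What remains is $SO(N_c)$
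SQCD with $N_f$ massless flavors, no singlets and no superpotential. Its meson is
$M$.

The prescription of \cite{H} measures the coupling by the ratio of the values of
$y$ at $v\sim E$ on $C$ and at $w\sim E^2$ on $C'$. This ratio is
$L/E^{3(\hNc-2)-\hNf}$. For odd $N_f$, matching at the unit vev of $Q^0$ then gives
$L\propto\Lambda^{3(N_c-2)-N_f}$, as for even $N_f$.

\subsection{The Magnetic Limit}

Take $h<h'$. The gauge group is $SO(\tNc)$ with $\tNc=N_f-N_c+4$. The flavor branes
now end on the NS$'$5-brane, so $\widehat M$ is an independent field. It couples to
the $\hNf$ quarks by $W=\mu^{-1}\widehat M^{IJ}q_I\cdot q_J$. For odd $N_f$,
(\ref{slice}) gives
\begin{equation}
W=\frac1\mu\,q_0\cdot q_0+\frac1\mu\,M^{ij}q_i\cdot q_j .
\end{equation}
The quark $q_0$ is massive, and we are left with the magnetic theory of
\cite{Seiberg,IS} with $N_f$ flavors.\footnote{As for even $N_f$, the Type IIA rules
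give the cubic coupling. We do not derive the additional $\det M$ term of \cite{IS}
for $\tNc=3$.}

The magnetic coupling is measured at $w\sim\mu E$ and $v\sim E^2/\mu$, and equals
$\mu^{\hNf}/(LE^{3\ell-\hNf})$. Integrating out $q_0$, when it is present, removes
one power of $\mu$. For both parities of $N_f$ we obtain the expected relation
\begin{equation}
\Lambda^{3(N_c-2)-N_f}\,\widetilde\Lambda^{3(\tNc-2)-N_f}\propto\mu^{N_f}.
\end{equation}
This establishes the interpolation for all $N_f\geq N_c-2$.

\section{$N_f=N_c-2$: The Coulomb Phase}

We now study (\ref{coul}), for even or odd $N_c$. The nonzero $\pm M_a$ are the
$\hNf$ eigenvalues of $J\widehat M$, so
\begin{equation}
U=\det(J\widehat M)=\det M .
\end{equation}
We assume at first that $U\neq0,L$.

\subsection{The Worldvolume}

The $y$-axis is fixed and is screened by a pair. A single sheet crosses it at each
of three points: $C''$ at $y=U$, $C$ at $y=L$, and the stuck sheet on $D_{N_f-1}$
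at $y=0$. By section 2.2 the pair is exchanged around each of these points and
nowhere else. It is then also exchanged around $y=\infty$, in agreement with the
description of the O4$^+$-plane in \cite{Gimon}. A double cover of the sphere is
determined by its branch points. The pair is therefore a single fivebrane with
worldvolume
\begin{equation}
\Sigma:\qquad z^2=y\,(y-U)\,(y-L),
\label{torus}
\end{equation}
on which $\sigma$ acts as $z\to-z$.

This is compatible with the obstruction noted in \cite{H}. To move $\Sigma$ off the
fixed plane one would need $v$ or $w$ to be a function on $\Sigma$ with a single
simple pole, and a torus has no such function. The image of the fivebrane stays
degenerate while its worldvolume has genus one.

The other components are rational. By (\ref{node}) they are attached through
ordinary nodes, and by section 2.3 their incidence graph has no loops. They
contribute no one-cycles and hence no gauge fields.

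\subsection{The Effective Gauge Coupling Constant}

Gauge fields arise from the self-dual three-form $H$ by expanding it in
normalizable harmonic one-forms on the worldvolume \cite{V,W}. Since $\sigma$
reverses the sign of the $M$ theory three-form, $H$ must be odd under $z\to-z$.
Every harmonic one-form on $\Sigma$ is odd, so exactly one photon survives.

The norm and the Hodge star on one-forms are conformally invariant, and
normalizable harmonic forms extend across punctures. The coupling is therefore the
modulus of the compact torus (\ref{torus}). In particular it is independent of $R$,
$c$ and the positions of the sixbranes.

To fix a basis, start from $0<L<U$. Let $\alpha$ and $\delta$ be the closed curves
on $\Sigma$ lying over the segments $[0,L]$ and $[L,U]$, oriented so that
$\alpha\cdot\delta=1$. The periods of $\dd y/z$ are complete elliptic integrals of
modulus $k^2=L/U$. Their ratio is
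\begin{equation}
\tau=\frac{\oint_\delta\dd y/z}{\oint_\alpha\dd y/z}=i\,\frac{K'(k)}{K(k)},
\qquad\mbox{that is,}\qquad
\lambda(\tau)=\frac{L}{\det M},
\label{exact}
\end{equation}
where $\lambda(\tau)=16\,\e^{i\pi\tau}+\cdots$ is the modular lambda function. At
large $\det M$ this is the one-loop result, with $\tau=\theta/\pi+8\pi i/g^2$. The
normalization of $\Lambda$ without a threshold factor is
\begin{equation}
L=16\,\Lambda^{2N_c-4}.
\label{norm}
\end{equation}
Equation (\ref{exact}) is the exact coupling asked for in \cite{H}.

\subsection{The Duality Transformation and the Dyon}

A membrane ending on a cycle $\xi\in\Gamma:=H_1(\Sigma;\Z)$ is a charged particle.
Because $\sigma$ reverses membrane charge, its mirror image ends on
$-\sigma_*\xi=\xi$. The source in the covering space is thus $2\xi$, and the Dirac
pairing is
\begin{equation}
\langle\xi,\xi'\rangle=2\,\xi\cdot\xi' .
\label{dirac}
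\end{equation}

For $|L|\ll|U|$, the cycle $\alpha$ is a lift of the $M$ theory circle between the
two crossings. A membrane ending on it is a fundamental string ending on the D4-brane
of the unbroken $SO(2)$. So $\alpha$ is the unit electric charge. We have
$\langle\alpha,\delta\rangle=2$, which is the pairing of the W-boson with the
smallest monopole of $SO(N_c)\to SO(2)$.

Now follow the interpolation to $0<U<L$. The two crossings pass each other by a half
rotation of the segment joining them. This lifts to the Dehn twist
$\xi\mapsto\xi\pm(\xi\cdot\delta)\,\delta$ of $\Sigma$, with the sign depending on
the side on which they pass. The $M$ theory circle between the crossings now lifts to
the cycle $\beta$ over $[0,U]$. It is the charge of the quarks $q_i$ of the magnetic
limit. In the original basis,
\begin{equation}
\beta=\alpha\pm\delta,\qquad |\langle\alpha,\beta\rangle|=2 .
\label{twist}
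\end{equation}
\emph{The quarks of the magnetic brane configuration therefore carry the minimal
monopole charge of the electric one.} The coupling of the magnetic photon is
\begin{equation}
\widetilde\tau=\frac{\oint_\delta\dd y/z}{\oint_\beta\dd y/z}
=\frac{\tau}{1\pm\tau},\qquad
\lambda(\widetilde\tau)=\frac{\det M}{L}.
\end{equation}

The massless particles follow from the singularities of the coupling. Suppose that
pairs of chiral multiplets of charges $\pm n_s$ have masses $\mathsf m_s$. In our
normalization they contribute a factor $\prod_s\mathsf m_s^{n_s^2}$ to
$\e^{i\pi\tau}$, in the frame where they are electric. Near $U=0$ we have
$\e^{i\pi\widetilde\tau}\simeq\det M/16L$. This is the contribution of the $N_f$
magnetic quarks with mass matrix $M$.

Near $U=L$ the cycle $\delta$ shrinks. In the frame where it is electric the coupling
is $\tau_D=-1/\tau$, and $\lambda(\tau_D)=1-\lambda(\tau)$ gives
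\begin{equation}
\e^{i\pi\tau_D}\simeq\frac{U-L}{16\,L}.
\end{equation}
The zero is simple and the charges lie in $\Gamma$. Hence there is exactly one
massless pair $E^\pm$, of charges $\pm\delta$, with
\begin{equation}
W\simeq(\det M-L)\,E^+E^- .
\end{equation}
This is the dyon sought in \cite{H}. By (\ref{twist}) its charge differs from that of
a magnetic quark by one electric unit, as found in field theory \cite{IS}.

\subsection{Line Operators}

The charges of line operators must pair integrally with $\Gamma$, so by
(\ref{dirac}) they lie in $\frac12\Gamma$. A maximal mutually local set is obtained
by adding to $\Gamma$ one of the three classes $\alpha/2$, $\delta/2$ or $\beta/2$.

In the notation of \cite{AST}, the theory containing the Wilson line of charge
$\frac12$ is $Spin$. The theory containing the purely magnetic line at $\theta=0$ is
$SO_+$, and the third is $SO_-$. The angle $\theta$ is the relative $x^{10}$-position
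of the two crossings. It vanishes for positive $L/U$. There $\tau$ and
$\widetilde\tau$ are imaginary in their respective regions, so $\delta$ is purely
magnetic in both frames. The electric charge is $\alpha$ in one frame and $\beta$ in
the other. We obtain
\begin{center}
\begin{tabular}{c|c|c}
added line & electric limit & magnetic limit\\ \hline
$\alpha/2$ & $Spin(N_c)$ & $SO(2)_-$\\
$\delta/2$ & $SO(N_c)_+$ & $SO(2)_+$\\
$\beta/2$ & $SO(N_c)_-$ & $Spin(2)$
\end{tabular}
\end{center}
The sign in (\ref{twist}) does not matter, since it changes $\beta/2$ by an element
of $\Gamma$. This is the map of \cite{AST}, obtained here from the brane move.

\subsubsection*{\sl Comparison with Field Theory}

The curve of the $Spin$ theory has period lattice $\Z\,\alpha/2+\Z\,\delta$. With
the origin of $\Sigma$ at $y=\infty$, the half-period $\alpha/2$ is the point $y=U$.
Put $s=y-U$, so that (\ref{torus}) reads $z^2=s(s^2+As+B)$ with $A=2U-L$ and
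$B=U(U-L)$. The quotient by this half-period has coordinates
\begin{equation}
X=\frac14\Big(s+A+\frac Bs\Big),\qquad Z=\frac{z}{8s}\Big(s-\frac Bs\Big).
\end{equation}
They satisfy $64Z^2=4X\big((4X-A)^2-4B\big)$. Using $A^2-4B=L^2$ and (\ref{norm}),
this becomes
\begin{equation}
Z^2=X^3+\big(-\det M+8\Lambda^{2N_c-4}\big)X^2+16\Lambda^{4N_c-8}X .
\end{equation}
This is equation (3.12) of \cite{IS}, including the numerical coefficients.

\section{Product Groups}

The argument of section 4 does not depend on the number of crossings. Let
$N_f=N_c-2$ be even, and replace $C$ by $2g-1$ parallel components
\begin{equation}
C_a:\quad y=L_a,\quad w=x^7=0\qquad(a=1,\ldots,2g-1),
\end{equation}
with distinct nonzero $L_a$. All other components are unchanged.

\subsection{The Type IIA Limits}

The $C_a$ contribute no sheets along the axis. There are thus two sheets to the left
of the NS$'$5-brane, and $N_c$ sheets between it and the sixbranes. Suppose the
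NS$'$5-brane is the $k$-th of the $2g$ NS5-branes from the left. By the dictionary of
section 3.2, the $i$-th interval carries the gauge group
\begin{equation}
\begin{array}{c|cc}
 & i\ \mbox{odd} & i\ \mbox{even}\\ \hline
i<k & SO(2) & \mbox{trivial}\\
i\geq k & SO(N_c) & Sp(N_f/2).
\end{array}
\end{equation}
These $2g$ limits are smoothly interpolated by paths that keep $0,U,L_a$ distinct.

For $k=1$ the gauge group is
\begin{equation}
SO(N_c)_1\times Sp(N_f/2)_1\times SO(N_c)_2\times\cdots\times
Sp(N_f/2)_{g-1}\times SO(N_c)_g .
\label{quiver}
\end{equation}
Neighboring factors are joined by one bifundamental chiral multiplet, and the last
factor has $N_f$ further vectors with meson $M$. The first factor has an $N=1$ vector
multiplet. All the others have $N=2$ vector multiplets, with the $N=2$ superpotential
and vanishing one-loop beta function.

The F-term equations are solved by setting the adjoint fields to zero and all matter
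fields equal, up to phases, to one $N_c\times N_f$ matrix. When $\det M\neq0$, an
element of the unbroken group must lie in $SO(2)$ in the last factor. It must then be
trivial in the adjacent symplectic factor, and so on along the chain. The unbroken
group is $U(1)^g$.

\subsection{The Curve}

The screening pair is exchanged around $0$, $U$ and every $L_a$. Its worldvolume is
the genus $g$ curve
\begin{equation}
z^2=y\,(y-\det M)\prod_{a=1}^{2g-1}(y-L_a),
\label{genusg}
\end{equation}
where $M$ is normalized as in section 3.2. All its harmonic one-forms are odd under
$z\to-z$. As in section 4.2, the exact coupling matrix $\tau_{kl}$ of the $g$ photons
is its period matrix.

Consecutive Type IIA limits are related by the Dehn twist along the cycle over the
segment from $U$ to the relevant $L_a$. At $\det M=L_a$ this cycle shrinks. The local
analysis of section 4.3 then gives one massless pair of chiral multiplets, on each of
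these $2g-1$ hypersurfaces.

We give two checks of (\ref{genusg}) for arbitrary $g$.

\subsubsection*{\sl Weak Coupling}

Put $y_1=U$, $y_{a+1}=L_a$ and $q_i=y_{i+1}/y_i$, and let all $q_i$ be small. The
appendix shows that
\begin{equation}
\e^{i\pi\tau_{kk}}\simeq\frac{q_{2k-1}}{16},\qquad
\tau_{k,k+1}\simeq\pm\frac{2i}{\pi}\,q_{2k}^{1/2}.
\label{weak}
\end{equation}
The ratio $q_{2k-1}$ is the instanton factor of $SO(N_c)_k$, so the diagonal terms
are the perturbative couplings. For a symplectic factor the ratio of $y$-values is
the \emph{square} of the instanton factor \cite{H}. The kinetic mixing is therefore a
one-instanton effect of the intervening symplectic group.

This agrees with a selection rule. A reflection in $O(N_c)_k$ reverses the $k$-th
photon. It also reverses the sign of the one-instanton measure of each adjacent
symplectic factor, which contains one fermion zero mode for each vector index. Mixing
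between photons $k$ and $k+1$ can thus arise only at odd instanton number of
$Sp(N_f/2)_k$.

\subsubsection*{\sl $N_c=4$}

Here (\ref{quiver}) is a theory of $SU(2)$ trifundamentals, on a graph with $g-1$
loops and two gauged external legs. Tachikawa and Yonekura \cite{TY} proposed for such
theories the curve $V^2+U=F$, and tested it in field theory. Here $F$ is a function on
a surface of genus $g-1$, with simple poles at the two gauged punctures. The photons
correspond to the differentials odd in $V$. Their stem factors have adjoint masses,
on which the curve does not depend.

When the two $SU(2)$ couplings in each $SO(4)$ are equal, the surface has an involution
exchanging the two punctures, with quotient a sphere. We may write it as
$S^2=y\prod_a(y-L_a)$, with $F=y$ and the flavor puncture at $y=0$. The $g$ odd
holomorphic differentials are
\begin{equation}
\frac{y^n\,\dd y}{VS},\qquad n=0,\ldots,g-1 .
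\end{equation}
They are the pull-backs of the holomorphic differentials of (\ref{genusg}) under
$z=VS$. The two descriptions therefore agree up to isogeny.

For $g>1$ and $N_c>4$, the curve (\ref{genusg}) is a result of the brane construction
for which we do not have an independent field theory derivation.

\appendix
\section{Periods at Weak Coupling}

Let $\alpha_k$ be a lift of a circle in the annulus $|y_{2k}|\ll|y|\ll|y_{2k-1}|$.
Let $\beta_k$ be the cycle over the segment from $y_{2k}$ to $y_{2k-1}$. These cycles
form a canonical basis. On the annulus $z\propto y^{g-k+1}$. To leading order the
normalized differential $\omega_k$ is therefore the multiple of $y^{g-k}\dd y/z$ that
reduces there to $\dd y/2\pi iy$. Its other $\alpha$-periods are suppressed by powers
of the $q_i$.

On $\beta_k$ only the two nearest branch points matter. With a suitable orientation,
\begin{equation}
\tau_{kk}\simeq\frac{i}{\pi}\int_{y_{2k}}^{y_{2k-1}}
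\frac{\dd y}{y\sqrt{(1-y_{2k}/y)(1-y/y_{2k-1})}}
\simeq\frac{i}{\pi}\log\frac{16}{q_{2k-1}} .
\end{equation}
For $|y_{2k+2}|\ll|y|\ll|y_{2k-1}|$ we have instead
\begin{equation}
\omega_k\simeq\frac{1}{2\pi i}\,\frac{\dd y}{\sqrt{(y-y_{2k})(y-y_{2k+1})}} .
\end{equation}
Integrating over $\beta_{k+1}$ gives
\begin{equation}
\tau_{k,k+1}\simeq\pm\frac{1}{\pi i}\int_0^{y_{2k+1}}
\frac{\dd y}{\sqrt{y_{2k}\,(y_{2k+1}-y)}}
=\pm\frac{2}{\pi i}\,q_{2k}^{1/2}.
\end{equation}
The $\alpha_{k+1}$-period of $y^{g-k}\dd y/z$, normalized as above, is of order
$q_{2k}^{1/2}q_{2k+1}$. Removing it changes the last result only by a relative amount
of order $q_{2k+1}\log q_{2k+1}$. This establishes (\ref{weak}).

\end{document}
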